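\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AD}{\check{\Delta}_G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of smooth and weak synthesis]
{A direct proof of smooth and weak synthesis for the anti-diagonal of a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an arbitrary $n$-dimensional Lie group. A theorem of Park and
Samei states that, in the Fourier algebra $A(G\times G)$, the anti-diagonal
$\AD=\{(g,g^{-1})\mid g\in G\}$ has local smooth synthesis and has local weak
synthesis of degree at most $[\frac n2]+1$. We prove this from the definition
of the Fourier algebra, by applying the inequality
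$\|f*\check g\|_A\le\|f\|_2\|g\|_2$ once on $G$ and once on $G\times G$. The
method also gives their theorem on
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$, with the bound on the degree
lowered from $[\frac{3n}2]+1$ to $[\frac n2]+1$.
\end{abstract}

\maketitle

\section{Introduction}

A closed set $E$ is a set of synthesis for a Fourier algebra if every element
vanishing on $E$ is a limit of elements vanishing near $E$. When this fails,
two weaker properties may survive. Weak synthesis, formalized by Warner
\cite{W}, asks for such an approximation only for products of a fixed number
of elements vanishing on $E$. Smooth synthesis asks only that the approximants
be smooth and vanish on $E$. Domar \cite{Do} and Kirsch and M\"uller \cite{KM}
established these properties for certain submanifolds of $\R^n$. Ludwig and
Turowska \cite{LT} extended the theory to subsets of Lie groups satisfying a
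geometric condition called the cone property.

Let $G$ be a Lie group of dimension $n$. Its anti-diagonal $\AD$ need not be a
set of synthesis for $A(G\times G)$; for compact $G$ it is one only if the
identity component is abelian \cite[Theorem 2.4]{FSS2}. Park and Samei
\cite[Theorem 7]{PS} showed that $\AD$ nevertheless always has local smooth
synthesis, and local weak synthesis of degree at most $[\frac n2]+1$. They
verify the cone property, invoke the theorems of \cite{LT}, and localize with
partitions of unity. For compact $G$ they give a second proof of smooth
synthesis, using the correspondence of ideals from \cite{FSS1,FSS2}. Their
theorem is the starting point for the characterization, by Lee, Ludwig, Samei
and Spronk \cite{LLSS}, of the Lie groups with weakly amenable Fourier algebra.

In this article we give a proof whose only input from the theory of Fourier
algebras is that they are Banach algebras. The obvious way to make a smooth
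function $w(s,t)$ vanish on $\AD$ is to subtract its restriction
$w(s,s^{-1})$. The obstacle is that the norm of $w$ gives no control of the
$A(G)$-norm of this restriction. Our observation is that, once $w$ has been
averaged slightly along $\AD$, its restriction is locally a convolution of two
$L^2$ functions, so the missing estimate holds by the definition of $A(G)$.
Smooth synthesis follows at once. We need no cone property, no duality with
the group von Neumann algebra and no partition of unity.

The separate ingredients have earlier sources. Regularizing by transformations
that preserve the set is the idea behind \cite{Do,KM,LT}, and the action
$(s,t)\mapsto(sr,r^{-1}t)$ is the one used in \cite{FSS2,PS}. The restriction
to $\AD$ is subtracted in \cite[Lemma 1.2]{LLSS}. There it is estimated in the
$C^\infty$ topology, after the theorem of Park and Samei has been used to pass
to smooth functions. Our step from smooth to weak synthesis is the classical
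argument of Beurling and Pollard (see \cite{P,ST}), a version of which for Lie
groups is \cite[Theorem 4.3]{LT}. We prove what we need of it in full.

Section \ref{S:prelim} fixes the notation, and Section \ref{S:general}
contains the Beurling--Pollard argument. The theorem on the anti-diagonal is
proved in Subsection \ref{S:anti} (Theorem \ref{T:anti}).

In Subsection \ref{S:product} we treat
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$ in the same way. Averaging over
neighborhoods stretched along $\Delta_{G\times G}$ improves the bound
$[\frac{3n}2]+1$ of \cite[Theorem 12]{PS} to $[\frac n2]+1$ (Theorem
\ref{T:product}). Section \ref{S:compact} records the consequences for compact
groups.

\section{Preliminaries and notation}\label{S:prelim}

Lie groups are not assumed to be connected or unimodular. Integrals are taken
with respect to a left Haar measure, which is the product measure on a product
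of groups. We write $|V|$ for the measure of a set $V$ and $1_V$ for its
indicator function.

\subsection{Notions of synthesis}
Let $H$ be a Lie group with Fourier algebra $A(H)$. Write $\D(H)$ for the
smooth functions of compact support, and put $\D_A(H)=\D(H)\cap A(H)$. For a
closed set $E\subseteq H$, let $I(E)$ be the ideal of elements of $A(H)$
vanishing on $E$, and let
\begin{align*}
I_0(E)&=\{u\in A(H)\mid \supp u\text{ is compact and disjoint from }E\},\\
J(E)&=\overline{\{u\in I(E)\mid \supp u\text{ is compact}\}},\\
J_\D(E)&=\overline{I(E)\cap\D_A(H)}.
\end{align*}
Let $J(E)^d$ be the closed linear span of the products of $d$ elements of
$J(E)$. The set $E$ is of \emph{local smooth synthesis} if $J(E)=J_\D(E)$, and
of \emph{local weak synthesis of degree at most $d$} if
$J(E)^d=\overline{I_0(E)}$. The word ``local'' is dropped if the same equality
holds with $I(E)$ in place of $J(E)$.

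\subsection{Fourier algebras}
The space $A(H)$ consists of the functions
\[
u(x)=(f*\check g)(x)=\int_H f(xr)g(r)\,dr\qquad(f,g\in L^2(H)),
\]
and $\|u\|$ is the infimum of $\|f\|_2\|g\|_2$ over these representations.
Eymard \cite{E} proved that it is a Banach algebra of continuous functions
under pointwise operations. The following facts can be read off from the
formula.

\begin{itemize}
\item[(A1)] \emph{We have $\|u\|_\infty\le\|u\|$, and
$(u\otimes v)(s,t)=u(s)v(t)$ has norm at most $\|u\|\|v\|$ in $A(H\times H)$.}
Use the Cauchy--Schwarz inequality and Fubini's theorem.

\item[(A2)] \emph{The translate $x\mapsto u(axb)$ has the same norm as $u$ and
depends continuously in norm on $(a,b)$.} Indeed, it is represented by the
left translates $f(a\,\cdot)$ and $g(b^{-1}\cdot)$.

\item[(A3)] \emph{The space $\D_A(H)$ is dense in $A(H)$. If $K$ is compact
and $U\supseteq K$ is open, it contains a function equal to $1$ on $K$ and
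supported in $U$.} For density, take $f,g\in\D(H)$. For the cutoff, take
$f\in\D(H)$ supported in $U$ and equal to $1$ near $K$, and take $g\in\D(H)$
of integral $1$ supported close to $e$.
\end{itemize}

By (A3), every $u\in I_0(E)$ equals $u\theta^{d-1}$ for some
$\theta\in I_0(E)$. Hence $\overline{I_0(E)}\subseteq J(E)^d$, and clearly
$J_\D(E)\subseteq J(E)$. Only the reverse inclusions will need proof.

Finally, let $V$ be a compact neighborhood of $e$. Taking $g=1_V/|V|$ shows
that, for every $f\in L^2(H)$, the average
$M_Vf(x)=\frac1{|V|}\int_Vf(xr)\,dr$ belongs to $A(H)$, with
\begin{equation}\label{eq:basic}
\|M_Vf\|\le|V|^{-1/2}\|f\|_2 .
\end{equation}

\section{General estimates for weak synthesis}\label{S:general}

The first lemma bounds the distance from $u$ to $I_0(E)$ by the size of $u$
near $E$. We write $R_ru(x)=u(xr)$.

\begin{lem}\label{L:dist}
Let $E\subseteq H$ be closed, let $u\in A(H)$ have compact support, and let
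$V$ be a compact neighborhood of $e$. Then
\[
\dist(u,I_0(E))\le\sup_{r\in V}\|R_ru-u\|
+\Big(\frac1{|V|}\int_{EV}|u|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $C$ be a compact set disjoint from the closed set $EV$. The function
$M_V(1_Cu)$ is supported in the compact set $CV^{-1}$, which misses $E$, so it
lies in $I_0(E)$. By \eqref{eq:basic},
\[
\|u-M_V(1_Cu)\|\le\|u-M_Vu\|+|V|^{-1/2}\|u-1_Cu\|_2 .
\]
Since $M_Vu$ is the Bochner integral $\frac1{|V|}\int_VR_ru\,dr$, the first
term is at most $\sup_{r\in V}\|R_ru-u\|$. By inner regularity of Haar
measure, the infimum of $\|u-1_Cu\|_2$ over $C$ is $\|1_{EV}u\|_2$.
\end{proof}

From now on $G$ is a Lie group of dimension $n$. Fix a chart of $G$ centered
at $e$, and for small $\eps>0$ let $B_\eps$ be the closed coordinate ball of
radius $\eps$. Haar measure has a smooth positive density in the chart, so
$|B_\eps|$ lies between two positive constant multiples of $\eps^n$. Both sets
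that we study are graphs, for which the integral in Lemma \ref{L:dist} is easy
to estimate.

\begin{lem}\label{L:graph}
Let $E\subseteq G^{k+1}$ be the graph of a smooth map $\gamma:G^k\to G$, and
put $W_\eps=B_\eps\times\dots\times B_\eps\subseteq G^{k+1}$. If
$u=u_1\cdots u_d$, where each $u_j\in\D(G^{k+1})$ vanishes on $E$, then
\[
\int_{EW_\eps}|u|^2=O(\eps^{2d+n})\qquad(\eps\to0).
\]
\end{lem}

\begin{proof}
Choose a compact $K\subseteq G^k$ with $\supp u\subseteq K\times G$. A point
of $EW_\eps$ has the form $(x,\gamma(x)z)$, where
$z=\gamma(x)^{-1}\gamma(xa^{-1})b$ for some
$(a,b)\in W_\eps\subseteq G^k\times G$. Here $z$ is a smooth function of
$(x,a,b)$ which equals $e$ when $(a,b)$ is the identity. By the mean value
theorem there is a constant $c$ such that $z\in B_{c\eps}$ whenever $x\in K$
and $\eps$ is small. Likewise $u_j(x,\gamma(x)z)=O(\eps)$ uniformly on
$K\times B_{c\eps}$, because this function vanishes at $z=e$. By left
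invariance,
\[
\int_{EW_\eps}|u|^2\le\int_K\int_{B_{c\eps}}|u(x,\gamma(x)z)|^2\,dz\,dx
=O(\eps^{2d+n}).\qedhere
\]
\end{proof}

\section{Synthesis of diagonal-type sets}

\subsection{The anti-diagonal}\label{S:anti}

For a compact neighborhood $V$ of $e$ in $G$ and $w\in A(G\times G)$, put
\[
P_Vw(s,t)=\frac1{|V|}\int_Vw(sr,r^{-1}t)\,dr .
\]
This is an average of translates of $w$. By (A2), $P_V$ is a contraction on
$A(G\times G)$, and $P_Vw\to w$ in norm as $V$ shrinks to $e$. The next lemma
is the main step.

\begin{lem}\label{L:anti}
For every $\chi\in\D_A(G)$ and every $w\in A(G\times G)$, the function
\[
Sw(s,t)=\chi(s)\chi(t)\big[P_Vw(s,t)-P_Vw(s,s^{-1})\big]
\]
belongs to $J_\D(\AD)$.
\end{lem}

\begin{proof}
Let $K=(\supp\chi)V$ and $f(g)=1_K(g)\,w(g,g^{-1})$, so that
$\|f\|_2\le|K|^{1/2}\|w\|$. For $s\in\supp\chi$ we have
\[
P_Vw(s,s^{-1})=\frac1{|V|}\int_Vw\big(sr,(sr)^{-1}\big)\,dr=M_Vf(s).
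\]
Thus $Sw=(\chi\otimes\chi)P_Vw-(\chi M_Vf)\otimes\chi$. By (A1) and
\eqref{eq:basic}, $Sw\in A(G\times G)$ and
\[
\|Sw\|\le\|\chi\|^2\big(1+|K|^{1/2}|V|^{-1/2}\big)\|w\| ,
\]
so $S$ is a bounded linear operator. If $w$ is smooth, then $Sw$ is smooth,
has compact support and vanishes when $t=s^{-1}$, so $Sw\in J_\D(\AD)$. Such
$w$ are dense by (A3), and $J_\D(\AD)$ is closed.
\end{proof}

\begin{thm}[Park and Samei]\label{T:anti}
For every Lie group $G$ of dimension $n$, the following hold in
$A(G\times G)$:\\
{\rm (i)} $\AD$ is of local smooth synthesis.\\
{\rm (ii)} $\AD$ is of local weak synthesis of degree at most\/
$[\frac n2]+1$.
\end{thm}

\begin{proof}
(i) Let $u\in I(\AD)$ have compact support, and choose $\chi\in\D_A(G)$ with
$\chi\otimes\chi=1$ on $\supp u$. Since $u$ vanishes on $\AD$, we have
$P_Vu(s,s^{-1})=0$ for all $s$. Lemma \ref{L:anti} therefore gives
$(\chi\otimes\chi)P_Vu\in J_\D(\AD)$ for every $V$. Letting $V$ shrink to $e$,
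we obtain $u\in J_\D(\AD)$.

(ii) Let $d=[\frac n2]+1$. By (i) and the continuity of multiplication, it is
enough to show that $u=u_1\cdots u_d$ lies in $\overline{I_0(\AD)}$ whenever
the $u_j\in\D_A(G\times G)$ vanish on $\AD$. Apply Lemma \ref{L:dist} with
$V=B_\eps\times B_\eps$, whose measure is comparable to $\eps^{2n}$. As $\AD$
is the graph of the inversion map, Lemma \ref{L:graph} gives
\[
\dist(u,I_0(\AD))\le\sup_{r\in B_\eps\times B_\eps}\|R_ru-u\|
+O(\eps^{d-n/2}).
\]
Both terms tend to $0$ with $\eps$, by (A2) and because $d>n/2$.
\end{proof}

\subsection{A product of diagonals}\label{S:product}

Let $\Delta_G=\{(g,g)\mid g\in G\}$, and put
\[
F=(\Delta_G\times\Delta_G)\Delta_{G\times G}
=\{(sa,sb,ta,tb)\mid s,t,a,b\in G\}\subseteq G^4 .
\]
The group $G^3$ acts on $G^4$ on the right by two-sided translations: for
$r=(a,b,c)$, let
\[
g\cdot r=(g_1a,\;g_2b,\;c^{-1}g_3a,\;c^{-1}g_4b).
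\]
Define smooth maps $\beta:G^3\to G^4$ and $p:G^4\to G^3$ by
\[
\beta(r)=(e,e,e,e)\cdot r=(a,b,c^{-1}a,c^{-1}b),\qquad
p(g)=(g_1,g_2,g_1g_3^{-1}).
\]
Then $\beta$ takes its values in $F$, and
$\beta(p(g))=(g_1,g_2,g_3,g_3g_1^{-1}g_2)$. Every $g\in F$ satisfies
$g_4=g_3g_1^{-1}g_2$. It follows that $F$ is exactly the graph defined by this
equation, so it is closed, and that $\beta(p(g))=g$ for $g\in F$.

For $\phi\in\D(G^3)$ with $\phi\ge0$ and $\int\phi=1$, put
\[
Q_\phi w(g)=\int_{G^3}w(g\cdot r)\phi(r)\,dr .
\]
By (A2), $Q_\phi$ is a contraction on $A(G^4)$, and $Q_\phi w\to w$ as
$\supp\phi$ shrinks to the identity. The analogue of Lemma \ref{L:anti} uses
one more standard fact: $\D(H)\subseteq A(H)$ for every Lie group $H$
\cite[(3.26)]{E}.

\begin{lem}\label{L:product}
For every $\theta\in\D(G^4)$ and every $w\in A(G^4)$, the function
\[
Tw(g)=\theta(g)\big[Q_\phi w(g)-Q_\phi w(\beta(p(g)))\big]
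\]
belongs to $J_\D(F)$.
\end{lem}

\begin{proof}
Since $\beta(q)\cdot r=\beta(qr)$, we have
\[
Q_\phi w(\beta(q))=\int_{G^3}w(\beta(r))\,\phi(q^{-1}r)\,dr ,
\]
which is a smooth function of $q$. Hence the subtracted term in $Tw$ lies in
$\D(G^4)$, and $T$ maps $A(G^4)$ into itself. Because
$\|Tw\|_\infty\le2\|\theta\|_\infty\|w\|$, the graph of $T$ is closed, so $T$
is bounded. If $w$ is smooth, then $Tw$ lies in $\D(G^4)$ and vanishes on $F$.
The lemma follows by density.
\end{proof}

\begin{thm}\label{T:product}
For every Lie group $G$ of dimension $n$, the following hold in $A(G^4)$:\\
{\rm (i)} $(\Delta_G\times\Delta_G)\Delta_{G\times G}$ is of local smooth
synthesis.\\
{\rm (ii)} $(\Delta_G\times\Delta_G)\Delta_{G\times G}$ is of local weak
synthesis of degree at most\/ $[\frac n2]+1$.
\end{thm}

\begin{proof}
(i) Let $u\in I(F)$ have compact support, and choose $\theta\in\D(G^4)$ equal
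to $1$ on $\supp u$. Since $u\circ\beta=0$, we have $(Q_\phi u)\circ\beta=0$,
and Lemma \ref{L:product} gives $\theta\,Q_\phi u\in J_\D(F)$. Shrinking
$\supp\phi$ yields $u\in J_\D(F)$.

(ii) Let $d=[\frac n2]+1$. By (i), it suffices to consider $u=u_1\cdots u_d$,
where the $u_j\in\D(G^4)$ vanish on $F$. For small $\delta$ and
$0<\eps\le\delta$, let
\[
V=\{(a,b,a,b)(e,e,h_1,h_2)\mid a,b\in B_\delta,\ h_1,h_2\in B_\eps\}.
\]
This is a compact neighborhood of the identity contained in
$W_\delta W_\delta$. Fubini's theorem and left invariance give
$|V|=|B_\delta|^2|B_\eps|^2$. Since $F\Delta_{G\times G}=F$, we have
$FV\subseteq FW_\eps$. For fixed $\delta$, Lemmas \ref{L:dist} and
\ref{L:graph} now show that
\[
\dist(u,I_0(F))\le\sup_{r\in W_\delta W_\delta}\|R_ru-u\|+O(\eps^{d-n/2}).
\]
Letting first $\eps\to0$ and then $\delta\to0$, we get
$u\in\overline{I_0(F)}$.
\end{proof}

\section{The case of a compact Lie group}\label{S:compact}

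On a compact group, $J(E)=I(E)$ for every closed set $E$. Theorems
\ref{T:anti} and \ref{T:product} therefore contain the following statement,
which is \cite[Theorem 18]{PS} with a smaller bound for the second set.

\begin{thm}
If $G$ is a compact Lie group of dimension $n$, then $\AD$ and
$(\Delta_G\times\Delta_G)\Delta_{G\times G}$ are of smooth synthesis, and of
weak synthesis of degree at most\/ $[\frac n2]+1$, for $A(G\times G)$ and
$A(G^4)$ respectively.
\end{thm}

When $G$ is compact, connected and non-abelian, neither set is of synthesis,
by \cite[Theorem 2.4]{FSS2} and \cite[Corollary 3.2]{FSS1}. For
$G={\rm SU}(2)$ the bound $[\frac n2]+1=2$ is thus attained by both sets.

\begin{thebibliography}{99}

\bibitem{Do} Y. Domar, \textit{On the spectral synthesis problem for
$(n-1)$-dimensional subsets of\/ $\R^n$, $n\ge2$}, Ark. Mat. \textbf{9}
(1971), 23--37.

\bibitem{E} P. Eymard, \textit{L'alg\`ebre de Fourier d'un groupe localement
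compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FSS1} B. E. Forrest, E. Samei and N. Spronk, \textit{Convolutions on
compact groups and Fourier algebras of coset spaces}, Studia Math.
\textbf{196} (2010), 223--249; arXiv:0705.4277.

\bibitem{FSS2} B. E. Forrest, E. Samei and N. Spronk, \textit{Weak amenability
of Fourier algebras on compact groups}, Indiana Univ. Math. J. \textbf{58}
(2009), 1379--1393; arXiv:0808.1858.

\bibitem{KM} W. Kirsch and D. M\"uller, \textit{On the synthesis problem for
orbits of Lie groups in\/ $\R^n$}, Ark. Mat. \textbf{18} (1980), 145--155.

\bibitem{LLSS} H. H. Lee, J. Ludwig, E. Samei and N. Spronk, \textit{Weak
amenability of Fourier algebras and local synthesis of the anti-diagonal},
Adv. Math. \textbf{292} (2016), 11--41; arXiv:1502.05214.

\bibitem{LT} J. Ludwig and L. Turowska, \textit{Growth and smooth spectral
synthesis in the Fourier algebras of Lie groups}, Studia Math. \textbf{176}
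(2006), 139--158.

\bibitem{PS} B. D. Park and E. Samei, \textit{Smooth and weak synthesis of the
anti-diagonal in Fourier algebras of Lie groups}, J. Lie Theory \textbf{19}
(2009), 275--290; statements are numbered as in arXiv:0809.2806.

\bibitem{P} H. Pollard, \textit{The harmonic analysis of bounded functions},
Duke Math. J. \textbf{20} (1953), 499--512.

\bibitem{ST} V. Shulman and L. Turowska, \textit{Beurling--Pollard type
theorems}, arXiv:math/0508165.

\bibitem{W} C. R. Warner, \textit{Weak spectral synthesis}, Proc. Amer. Math.
Soc. \textbf{99} (1987), 244--248.

\end{thebibliography}

\end{document}
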